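\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{From Finsler to Hermitian metrics\\ without loss of mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
Let $E\to X$ be a holomorphic vector bundle. For $X$ compact K\"ahler, Wu proved a subharmonic analogue of the Griffiths conjecture: if $O_{P(E^*)}(1)$ has a fiberwise positive metric of positive horizontal mean curvature, then $E$ has a Hermitian metric of positive mean curvature. We prove this implication with no loss in the curvature, over any Hermitian manifold, compact or not, and without fiberwise strict positivity. If a metric $h$ on $O_{P(E^*)}(1)$ has mean curvature at least a function $f$, then $E$ has a Hermitian metric of mean curvature at least $f$ that is uniformly equivalent to $h$. The equivalence constant depends only on the rank and on a $C^2$ bound for $h$ along the fibers.

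In particular, the semipositive version of Wu's implication holds over every compact manifold. The $C^2$ bound cannot be weakened to a $C^{1,\gamma}$ bound for any $\gamma<1$. For convex Finsler metrics with no regularity, we find the optimal order of the equivalence constant in terms of the loss of curvature.
\end{abstract}

\section{Introduction}

This paper is about replacing a metric on a tautological line bundle by a Hermitian metric of the same size and with the same lower bound on its mean curvature. Let $X$ be a connected complex manifold of dimension $n$ with a positive Hermitian form $\alpha$. Let $E\to X$ be a holomorphic vector bundle of rank $r\geq 2$, with projections $p:P(E^*)\to X$ and $q:P(E)\to X$. For $X$ compact and $\alpha$ K\"ahler, Wu \cite[Theorem 5]{Wu} proved that the following statements are equivalent.
\begin{enumerate}
\item[A.] $E$ has a Hermitian metric of positive mean curvature.
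\item[B.] $O_{P(E^*)}(1)$ has a metric with fiberwise positive curvature $\Theta$ and $\Theta^r\wedge p^*\alpha^{n-1}>0$.
\item[C.] $O_{P(E)}(1)$ has a metric with fiberwise positive curvature $\Theta$ and $\Theta^r\wedge q^*\alpha^{n-1}<0$.
\end{enumerate}
The implication from B to A is the subharmonic analogue of the conjecture of Griffiths \cite{Gri}. The conjecture itself holds on curves \cite{Ume,CF} and has recently been disproved on surfaces \cite{DX,OAI}.

Wu's proof goes through Harder--Narasimhan slopes, using results of Finski \cite{Fin} and Li--Zhang--Zhang \cite{LZZ} that also cover Gauduchon metrics. This method needs a compact base and a strict inequality, and the metric it produces on $E$ is unrelated to the given one. The $L^2$ metrics of \cite{Ber,Wu} (see also \cite{CCP}) are local and allow weak inequalities, but they live on $S^kE\otimes\det E$ and not on $E$. Fiberwise constructions on $E$ of John ellipsoid type are studied by Lempert \cite{Lem}.

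To state our results, we identify a metric $h$ on $O_{P(E^*)}(1)$ with the Finsler metric $G(v)=h^*(v,v)$ on $E^*$, which satisfies $G(cv)=|c|^2G(v)$. The letters $H$ and $K$ denote Hermitian metrics on $E^*$. We write $H(v)=H(v,v)$, and $H^*$ is the dual metric on $E$. Put $\Delta=\sum\alpha^{j\bar k}\partial_j\partial_{\bar k}$, and let $f$ be a smooth real function on $X$. We say that $h$ has \emph{mean curvature at least $f$} if
\begin{equation}\label{def}
\Delta\log G(s)\geq f\quad\text{for all nowhere vanishing local holomorphic sections $s$ of $E^*$.}
\end{equation}
For $f=0$ this is the subharmonicity of \cite{CS,Wu23}. If $h$ is smooth and its curvature $\Theta$ is positive on the fibers, then \eqref{def} is equivalent to
\[
\Theta^r\wedge p^*\alpha^{n-1}\geq\frac rn\,f\;\Theta^{r-1}\wedge p^*\alpha^n .
\]
If $G=H$ is Hermitian, then \eqref{def} is equivalent to $\Lambda_\alpha\Theta(E,H^*)\geq f$.

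\begin{theorem}\label{main}
Let $h$ be a smooth metric on $O_{P(E^*)}(1)$ with mean curvature at least $f$. Assume that for some smooth Hermitian metric $K$ on $E^*$ and some constant $M$,
\begin{equation}\label{fiber}
\|\log(G/K)\|_{C^2(P(E^*_z))}\leq M\quad\text{for all }z\in X,
\end{equation}
where the norm is taken in the Fubini--Study metric of $K_z$. Then $E^*$ has a smooth Hermitian metric $H$ such that
\[
\Lambda_\alpha\Theta(E,H^*)\geq f\qquad\text{and}\qquad G\leq H\leq C\,G,
\]
where $C$ depends only on $r$ and $M$.
\end{theorem}

Nothing is assumed about the geometry of $(X,\alpha)$, the curvature of $K$, or the derivatives of $h$ along the base. On a noncompact $X$, the point of the theorem is the uniform comparison of $H$ with $G$; for instance, the two metrics have the same bounded sections and the same $L^2$ sections. We know of no earlier result of this kind, even over the unit disc.

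\subsection{Compact base}

When $X$ is compact, \eqref{fiber} always holds for some $M$.

\begin{corollary}\label{compact}
Let $X$ be compact, $\alpha$ any positive Hermitian form, and $f$ any smooth real function. The following are equivalent.
\begin{enumerate}
\item[$\mathrm A_f$.] $E$ has a smooth Hermitian metric of mean curvature at least $f$.
\item[$\mathrm B_f$.] $O_{P(E^*)}(1)$ has a smooth metric of mean curvature at least $f$.
\item[$\mathrm C_f$.] $O_{P(E)}(1)$ has a smooth metric whose Finsler metric on $E$ is strongly convex and whose curvature satisfies $\Theta^r\wedge q^*\alpha^{n-1}\leq-\frac rn f\,\Theta^{r-1}\wedge q^*\alpha^n$.
\end{enumerate}
Moreover, statements {\rm A}, {\rm B} and {\rm C} are equivalent.
\end{corollary}

Strongly convex means that the real Hessian along the fibers is positive definite off the zero section. The case $f=0$ is the semipositive version of Wu's theorem. On a compact Riemann surface, it says that $E$ is Griffiths semipositive if and only if $O_{P(E^*)}(1)$ has a smooth semipositive metric.

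This borderline case is not determined by slopes. For Gauduchon $\alpha$, C.~Zhang and X.~Zhang \cite[Theorem 1.1]{ZZ} show that $\mathrm A_0$ holds exactly when $E$ is the direct sum of a polystable bundle of degree zero and a bundle with positive Harder--Narasimhan slopes, either of which may be zero. By Corollary \ref{compact}, the same criterion governs $\mathrm B_0$. The closest earlier results in the borderline case are the equivalence of Finsler--Einstein and Hermitian--Einstein metrics \cite{FLW}, and the non-semipositivity of $O_{P(E^*)}(1)$ for certain nonsplit extensions over curves \cite{DPS,YZ}.

\subsection{The bound along the fibers}

By John's theorem, every norm is equivalent to a Hermitian norm with a constant depending only on the dimension. One might therefore hope to drop \eqref{fiber} when $G$ is convex, meaning that $G^{1/2}$ is a norm on each fiber. This is possible at the price of a small loss of curvature. For continuous $G$ we read \eqref{def} in the viscosity sense.

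\begin{theorem}\label{convex}
Let $h$ be continuous with mean curvature at least $f$, and assume that $G$ is convex. Let $K\geq G$ be a smooth Hermitian metric, and let $\rho>0$ be a smooth function with $\Lambda_\alpha\Theta(E,K^*)\leq f+\rho$. Then for each $0<\varepsilon\leq1$ there is a smooth Hermitian metric $H$ with
\[
\Lambda_\alpha\Theta(E,H^*)\geq f-\varepsilon\rho\qquad\text{and}\qquad G\leq H\leq \frac{C_0}{\varepsilon}K,
\]
where $C_0$ is an absolute constant.
\end{theorem}

The loss cannot be avoided, and both theorems are sharp in the following sense.

\begin{theorem}\label{sharp}
Let $X$ be a compact Riemann surface of genus at least two, with its Poincar\'e form $\alpha=i(1-|z|^2)^{-2}dz\wedge d\bar z$.
\begin{enumerate}
\item There are a rank two bundle $E$ and a continuous convex $G$ of mean curvature at least $0$ with the following property. If $G\leq H\leq DG$ and $\Lambda_\alpha\Theta(E,H^*)\geq-\varepsilon$, then $\varepsilon D\geq1/2$.
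\item Let $L\geq1$ and $0<\gamma<1$. There are a rank two bundle $E$, a constant $f$, and metrics $h$, $K$ as in Theorem \ref{main} with the following properties. The curvature of $h$ is positive on the fibers. On each fiber, $\log(G/K)$ has $C^{1,\gamma}$ norm at most $1$ and $C^2$ norm at most an absolute constant times $L$. If $G\leq H\leq DG$ and $\Lambda_\alpha\Theta(E,H^*)\geq f$, then $D\geq L/12$.
\end{enumerate}
\end{theorem}

By the first part, the order $1/\varepsilon$ in Theorem \ref{convex} is optimal, and $\mathrm B_0$ with a merely continuous metric does not imply $\mathrm A_0$. By the second part, $C^2$ cannot be replaced by $C^{1,\gamma}$ in \eqref{fiber}, and the constant $C$ must grow at least linearly in $M$. We do not determine its exact growth. We also do not know whether strong convexity in $\mathrm C_f$ can be relaxed to positivity on the fibers. For strict inequalities it can, by the last assertion of Corollary \ref{compact}.

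The proof of Theorem \ref{main} uses neither stability nor the Uhlenbeck--Yau theorem. In each fiber we build a convex set of Hermitian forms from the volumes of linear sections of the unit ball of $G$. Wu's direct image theorem implies that Donaldson's heat flow preserves these sets, in the manner of Hamilton's maximum principle \cite{Ham}. The main step is to shape the sets so that each element dominates one of bounded size. We can then alternately run the flow and lower the metric, and a time average of this process gives $H$.

Section \ref{sec main} contains the proof of Theorem \ref{main}. Theorem \ref{convex} and Corollary \ref{compact} are proved in Section \ref{sec convex}, and Theorem \ref{sharp} in Section \ref{sec sharp}. The appendix records an interior estimate for the flow.

\section{Proof of Theorem \ref{main}}\label{sec main}

We start with two standard computations. In a holomorphic frame of $E^*$, write $H(v)=v^*Hv$ and define the Hermitian form
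\[
\cL(H)=\sum\alpha^{j\bar k}\big(H_{j\bar k}-H_{\bar k}H^{-1}H_j\big).
\]
Then $\Lambda_\alpha\Theta(E,H^*)\geq f$ means $\cL(H)\geq fH$, and likewise for $\leq$. For a holomorphic section $s$ we have $\Delta H(s)=\cL(H)(s)+|\nabla s|^2$, where $\nabla$ is the Chern connection. Thus $\cL(H)(v)$ is the minimum of $\Delta H(s)$ over the sections through $v$. It follows that $\cL$ is concave and homogeneous of degree one in $H$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{logH}
\Delta\log H(s)\geq \cL(H)(s)/H(s),\quad\text{with equality where }\nabla s=0.
\end{equation}

Next let $G$ be smooth and put $\varphi(z,w)=\log G(z,(1,w))$. Along the section $s=(1,w(z))$,
\[
\Delta\log G(s)=\sum\alpha^{j\bar k}\big(\varphi_{j\bar k}+\varphi_{j\bar\mu}\overline{w^\mu_k}+\varphi_{\lambda\bar k}w^\lambda_j+\varphi_{\lambda\bar\mu}w^\lambda_j\overline{w^\mu_k}\big).
\]
The derivatives $w^\lambda_j$ are arbitrary, so \eqref{def} forces $(\varphi_{\lambda\bar\mu})\geq0$. If $(\varphi_{\lambda\bar\mu})>0$, the minimum over the $w^\lambda_j$ is attained and equals the horizontal mean curvature
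\begin{equation}\label{kappa}
\kappa=\sum\alpha^{j\bar k}\big(\varphi_{j\bar k}-\varphi_{j\bar\mu}\varphi^{\lambda\bar\mu}\varphi_{\lambda\bar k}\big),
\qquad
\Theta^r\wedge p^*\alpha^{n-1}=\frac rn\,\kappa\,\Theta^{r-1}\wedge p^*\alpha^n.
\end{equation}
This proves the two equivalences stated after \eqref{def}.

\subsection{Volumes of subspaces}

For linearly independent $v_1,\dots,v_k\in E^*_z$, put
\[
\Phi_k(v_1,\dots,v_k)=-\log\Big(\pi^{-k}\int_{\mathbb C^k}e^{-G(\xi_1v_1+\dots+\xi_kv_k)}\,d\xi\Big),
\]
where $d\xi$ is Lebesgue measure. Let $S$ be the span of the $v_i$ and let $u=\log(G/K)$. In polar coordinates we find
\begin{equation}\label{nu}
\Phi_k(v_1,\dots,v_k)=\log\det\big(K(v_i,v_j)\big)+\nu_k(S),\qquad
\nu_k(S)=-\log\int_{P(S)}e^{-ku}\,dm_S,
\end{equation}
where $m_S$ is the Fubini--Study probability measure. Move $S$ by unitary maps and differentiate under the integral. By \eqref{fiber}, the $C^2$ norm of $\nu_k$ on the Grassmannian of $(E_z^*,K_z)$ is at most a constant $M_1=M_1(r,M)$.

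We will use the following result of Wu \cite[Theorem 1]{Wu}, which extends \cite{Ber}. Let $\Omega\subset\mathbb C^n$ be a bounded open set with a Hermitian form $\alpha$, and let $\mathcal A$ be a positive line bundle on a compact manifold $Y$ of dimension $d$. Give the pull-back of $\mathcal A$ to $\Omega\times Y$ a $C^2$ metric whose curvature $\Theta$ is positive on the fibers and satisfies $\Theta^{d+1}\wedge\alpha^{n-1}\geq0$. Then the $L^2$ metric on $\Omega\times H^0(Y,\mathcal A\otimes K_Y)$ has semipositive mean curvature.

\begin{lemma}\label{volume}
If $s_1,\dots,s_k$ are pointwise independent local holomorphic sections of $E^*$, then $\Delta\Phi_k(s_1,\dots,s_k)\geq kf$.
\end{lemma}

\begin{proof}
Since $\Phi_1=\log G$, we may assume $k\geq2$. On a small ball $\Omega$, solve $\Delta\chi=f$. Replacing $G$ by $e^{-\chi}G$ lowers $\Phi_k$ by $k\chi$, so we may assume $f=0$. For $0<\delta<1$, the function
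\[
(1-\delta)\log G\Big(\sum\xi_is_i(z)\Big)+\delta\log|\xi|^2
\]
is the weight of a metric on $O(1)\to\Omega\times\mathbb P^{k-1}$. Its curvature is positive on the fibers, and it is $\Delta$-subharmonic along holomorphic graphs. By \eqref{kappa}, Wu's theorem applies to $\mathcal A=O(k)$. The space $H^0(\mathbb P^{k-1},O(k)\otimes K_{\mathbb P^{k-1}})$ is a line. As $\delta\to0$, the squared $L^2$ norm of its generator tends to a constant multiple of $e^{-\Phi_k}$. Hence $\Delta\Phi_k\geq0$.
\end{proof}

\subsection{A convex set of Hermitian forms}

In this subsection we work in a single fiber $V=E_z^*$, and we use only the bound $\|\nu_k\|_{C^2}\leq M_1$. For a positive Hermitian form $H$ on $V$ and a subspace $S$ of dimension $k$, put
\begin{equation}\label{xk}
x_k(H,S)=\nu_k(S)+\log\frac{\det K|_S}{\det H|_S}=\Phi_k(v_1,\dots,v_k)-\log\det\big(H(v_i,v_j)\big),
\end{equation}
where $v_1,\dots,v_k$ is any basis of $S$. For $\theta=(\theta_1,\dots,\theta_{r-1})\in[0,\infty)^{r-1}$, put
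\[
\mu(\theta)=\sum_{k<l}\sqrt{\theta_k^2+\theta_l^2}.
\]
The function $\mu$ is homogeneous and nondecreasing in each variable. On the simplex $\Sigma=\{\theta:\sum\theta_k=1\}$ it satisfies $\mu\leq r$. It is strictly convex on $\Sigma$, because two distinct points of $\Sigma$ have $\theta_k\theta'_l\neq\theta_l\theta'_k$ for some $k<l$. For a constant $N\geq r+M_1$, define
\begin{equation}\label{U}
U(H)=\max_{\theta,S}\Big(\sum_{k=1}^{r-1}\theta_k\big(x_k(H,S_k)+Nk^2\big)-\mu(\theta)\Big),\qquad \cC=\{H>0:U(H)\leq0\}.
\end{equation}
The maximum is over $\theta\in\Sigma$ and over flags $S=(S_1\subset\dots\subset S_{r-1})$ with $\dim S_k=k$.

The function $U$ is convex, since $\log\det$ is concave. It satisfies $U(cH)\leq U(H)-\log c$ for $c\geq1$, so $\cC$ is nonempty. Taking $\theta=(1,0,\dots,0)$ shows that $H\geq G$ and $H\geq K$ on $\cC$. In particular, $\cC$ is closed in the space of all Hermitian forms.

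\begin{proposition}\label{minimal}
If $N$ is large enough in terms of $r$ and $M_1$, then for every $H\in\cC$ there is $H'\in\cC$ with $H'\leq H$ and $H'\leq e^{Nr^2}K$.
\end{proposition}

The idea is that a very large element of $\cC$ touches the constraints only inside one proper subspace, so it can be lowered. The parabola $-Nk^2$ plays the role of a Harder--Narasimhan polygon and creates gaps between eigenvalues. The term $\mu$ prevents two different flags from touching at the same time.

Let $\lambda_1\geq\dots\geq\lambda_r$ be the eigenvalues of $K$ relative to $H$.

\begin{lemma}\label{unique}
There is $\eta=\eta(r,M_1)>0$ with the following property. Let $I\subset\{1,\dots,r-1\}$ be a nonempty set such that $\lambda_{k+1}\leq\eta^2\lambda_k$ for all $k\in I$. For $\theta\in[0,\infty)^I$, put
\[
W(\theta)=\max_S\sum_{k\in I}\theta_k\,x_k(H,S_k).
\]
\begin{enumerate}
\item[(i)] In a maximizing flag, the subspaces $S_k$ with $\theta_k>0$ are uniquely determined by $\theta$.
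\item[(ii)] The function $W-\mu/2$ is concave on $[0,\infty)^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\theta_k>0$ for all $k\in I$. For (i) this is achieved by shrinking $I$, and for (ii) it suffices because $W$ is continuous. We work with partial flags $(S_k)_{k\in I}$. The symbol $o(1)$ denotes quantities that tend to $0$ with $\eta$, at a rate depending only on $r$ and $M_1$.

\emph{Step 1. One subspace.} Let $e_1,\dots,e_r$ be an $H$-orthonormal basis that is $K$-orthogonal with $K(e_i)=\lambda_i$. Let $S^0_k$ be the span of $e_1,\dots,e_k$. Distances between subspaces will be measured with $H$. For $k\in I$, put
\[
y_k(S)=x_k(H,S)-x_k(H,S^0_k).
\]
Replacing $x_k$ by $y_k$ changes $W$ by a linear function, so we do this from now on.

Suppose that $S$ is the graph over $S_k^0$ of a matrix $Z=(Z_{ij})_{j\leq k<i}$. In the $K$-orthonormal basis $\lambda_i^{-1/2}e_i$, it is the graph of $Z'_{ij}=(\lambda_i/\lambda_j)^{1/2}Z_{ij}$. The linear map $Z\mapsto Z'$ has norm at most $\eta$, and
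\[
y_k(S)=-\log\det(1+Z^*Z)+\big[\log\det(1+Z'^*Z')+\nu_k(S)-\nu_k(S_k^0)\big].
\]
As a function of $Z'$ with $|Z'|\leq1$, the bracket has bounded $C^2$ norm and vanishes at $0$. Hence
\begin{equation}\label{close}
y_k=-\log\det(1+Z^*Z)+o(1)\quad\text{in $C^2$, on bounded sets of $Z$.}
\end{equation}
For an arbitrary $S$, the Cauchy--Binet formula gives
\[
y_k(S)\leq 2M_1+\log\big(\det(1+Z^*Z)^{-1}+\eta^2\big),
\]
where $\det(1+Z^*Z)^{-1}$ is read as $0$ if $S$ is not a graph. So for small $\eta$ we have $y_k\leq-1$ outside a fixed bounded set of $Z$. Together with \eqref{close}, this shows that
\begin{equation}\label{peak}
y_k\leq o(1)\text{ everywhere,}\qquad
y_k(S)\geq-o(1)\iff\operatorname{dist}(S,S_k^0)=o(1).
\end{equation}

\emph{Step 2. Coordinates adapted to the weights.} List $I$ as $k_1,\dots,k_l$ so that the weights $t_a=\theta_{k_a}$ satisfy $t_1\geq\dots\geq t_l>0$. Let $k_a^-<k_a<k_a^+$ be the neighbors of $k_a$ in the set $\{0,r,k_1,\dots,k_{a-1}\}$. Let $Y_a$ range over the $r\times r$ matrices whose $(i,j)$ entry vanishes unless $k_a^-<j\leq k_a<i\leq k_a^+$. Set
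\[
S(Y)=(1+Y_1)\cdots(1+Y_l)S^0 .
\]
Since $1+Y_b$ preserves $S^0_{k_a}$ for $b>a$, the subspace $S_{k_a}(Y)$ depends only on $Y_1,\dots,Y_a$.

The blocks of $Y_1,\dots,Y_a$ partition the pairs $(i,j)$ such that $j\leq k_b<i$ for some $b\leq a$. Therefore $(Y_1,\dots,Y_a)$ are local coordinates near $S^0$ on the flags of type $\{k_1,\dots,k_a\}$. To first order, the matrix $Z$ of $S_{k_a}(Y)$ is a corner of $Y_1+\dots+Y_a$, and this corner contains the block of $Y_a$.

Write $y^a(Y)=y_{k_a}(S_{k_a}(Y))$. By \eqref{close}, on a small ball $|Y|\leq\delta$ the real Hessian of $y^a$ satisfies
\[
d^2y^a(\dot Y,\dot Y)\leq-2|\dot Y_a|^2+\big(C\delta+o(1)\big)\sum_{b\leq a}|\dot Y_b|^2,
\]
where $C$ depends only on $r$. Multiply by $t_a$ and sum, using $t_a\leq t_b$ for $b\leq a$. If $\delta=\delta(r)$ and $\eta$ are small, then
\begin{equation}\label{hess}
d^2\Big(\sum t_ay^a\Big)(\dot Y,\dot Y)\leq-\sum t_a|\dot Y_a|^2\quad\text{on }|Y|\leq\delta.
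\end{equation}

\emph{Step 3. Proof of (i).} Let $S$ be a maximizing flag. We show by induction on $a$ that $S_{k_a}$ is within $o(1)$ of $S^0_{k_a}$. Suppose this holds for all $b<a$. Then these subspaces have coordinates $Y_1,\dots,Y_{a-1}=o(1)$. The flag $S'=S(Y_1,\dots,Y_{a-1},0,\dots,0)$ shares them with $S$ and is within $o(1)$ of $S^0$. By maximality,
\[
\sum_{b\geq a}t_b\,y_{k_b}(S_{k_b})\geq\sum_{b\geq a}t_b\,y_{k_b}(S'_{k_b})\geq-o(1)\,t_a .
\]
Each term on the left with $b>a$ is at most $o(1)t_a$, by \eqref{peak}. So $y_{k_a}(S_{k_a})\geq-o(1)$, and \eqref{peak} completes the induction.

Thus every maximizer has $Y=o(1)$. By \eqref{hess}, the maximizer is unique and nondegenerate.

\emph{Step 4. Proof of (ii).} The maximizer depends continuously on the weights, because it is unique. By the implicit function theorem, $W$ is of class $C^2$ on $(0,\infty)^I$, and
\[
d^2W(\dot t,\dot t)=\Big\langle\ell,\Big(-d^2\sum t_ay^a\Big)^{-1}\ell\Big\rangle\leq\sum_a\frac{|\ell_a|^2}{t_a},\qquad \ell=\sum_b\dot t_b\,dy^b .
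\]
Here everything is evaluated at the maximizer, $\ell_a$ is the $Y_a$-component of $\ell$, and the inequality comes from \eqref{hess}. At the maximizer we have $\sum_{b\geq a}t_b\,d_{Y_a}y^b=0$. Subtracting $\dot t_a/t_a$ times this relation gives
\[
\ell_a=\sum_{b>a}\frac{t_a\dot t_b-t_b\dot t_a}{t_a}\;d_{Y_a}y^b .
\]
Since $Y=o(1)$, formula \eqref{close} gives $dy^b=o(1)$. Consequently
\[
d^2W(\dot t,\dot t)\leq o(1)\sum_{a<b}\frac{(t_a\dot t_b-t_b\dot t_a)^2}{t_a^3},
\qquad\text{while}\qquad
d^2\mu(\dot t,\dot t)=\sum_{a<b}\frac{(t_a\dot t_b-t_b\dot t_a)^2}{(t_a^2+t_b^2)^{3/2}} .
\]
As $t_b\leq t_a$, we get $d^2W\leq\frac12d^2\mu$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minimal}]
Choose $N\geq r+M_1$ with $2N-2r-4M_1\geq\log\eta^{-2}$. Let $H\in\cC$, and put $\sigma_k=\sum_{i\leq k}\log\lambda_i$. For $1\leq k\leq r-1$, the maximum of $x_k(H,\cdot)$ differs from $\sigma_k$ by at most $M_1$. Taking for $\theta$ the vertices of $\Sigma$, we obtain
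\begin{equation}\label{polygon}
\sigma_k\leq-Nk^2+r+M_1\qquad(0\leq k\leq r-1).
\end{equation}
Call $(\theta,S)$ a \emph{contact pair} if the expression maximized in \eqref{U} vanishes there.

We claim that if $\sigma_r\leq-Nr^2$, then a single proper subspace of $V$ contains all the $S_k$ with $\theta_k>0$, for all contact pairs. If there is no contact pair, there is nothing to prove. Otherwise, let $I$ be the set of indices $k$ such that $\theta_k>0$ in some contact pair.

Take a contact pair with $\theta_k>0$, and replace $\theta_k$ by $0$. By homogeneity the expression in \eqref{U} stays nonpositive, and $\mu$ does not increase. Hence $x_k(H,S_k)\geq-Nk^2$, and so $\sigma_k\geq-Nk^2-M_1$. Under our assumption, \eqref{polygon} also holds for the index $r$. Therefore
\[
\log(\lambda_k/\lambda_{k+1})=2\sigma_k-\sigma_{k-1}-\sigma_{k+1}\geq2N-2r-4M_1\qquad(k\in I),
\]
and Lemma \ref{unique} applies. By part (ii), the function $W(\theta)+N\sum k^2\theta_k-\mu(\theta)$ is strictly concave on the face of $\Sigma$ indexed by $I$. So all contact pairs have the same $\theta$. By part (i), they have the same subspaces $S_k$ for $k\in I$. The largest of these has dimension at most $r-1$, and the claim follows.

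Now let $A$ be a positive definite Hermitian form on $V^*$, and let $H$ minimize $\tr(AH)$ on the closed set $\cC$. Suppose that $\sigma_r\leq-Nr^2$. Choose $\xi\in V^*\setminus\{0\}$ vanishing on the subspace given by the claim, and put $H_t=H-t|\xi|^2$. The $t$-derivative of the expression in \eqref{U} is continuous in $(t,\theta,S)$, and it vanishes at $t=0$ on the contact pairs. By compactness, for each $\delta>0$ we have $U(H_t)\leq\delta t$ for all small $t>0$. Thus $e^{\delta t}H_t\in\cC$. For small $\delta$ and $t$, this contradicts the minimality of $\tr(AH)$.

Hence $\sigma_r>-Nr^2$. All the $\lambda_i$ are at most $1$, so $\lambda_r>e^{-Nr^2}$. This means that $H$ lies in the compact convex set $\cC'=\{H'\in\cC:H'\leq e^{Nr^2}K\}$.

Finally, suppose that some $H\in\cC$ is not in the closed convex set $\cC'+\{P:P\geq0\}$. The Hahn--Banach theorem gives $A\geq0$ with $\tr(AH)<\min_{H'\in\cC'}\tr(AH')$. After a small perturbation, we may assume that $A$ is positive definite. This is impossible, since the minimum over $\cC$ is attained in $\cC'$.
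\end{proof}

\subsection{The heat flow}

Let $\Omega\Subset X$ be a domain with smooth boundary; we allow $\Omega=X$ if $X$ is compact. Consider Donaldson's flow
\begin{equation}\label{flow}
\partial_tH=\cL(H)-fH\quad\text{on }\Omega,\qquad H(t)=H(0)\quad\text{on }\partial\Omega.
\end{equation}
For every smooth initial metric on $\overline\Omega$, there is a solution for all $t\geq0$ that is continuous on $\overline\Omega\times[0,\infty)$ and smooth for $t>0$. For $f=0$, this is due to Donaldson \cite{Don85,Don92} and Simpson \cite{Sim} when $\alpha$ is K\"ahler, and to X.~Zhang \cite{Zha} in general; see also \cite[Proposition 3.4]{ZZZ}. For general $f$, multiply the solution for $f=0$ by $e^\chi$, where $\partial_t\chi=\Delta\chi-f$ and $\chi$ has zero initial and boundary values.

\begin{lemma}\label{max}
Let $H(t)$ and $H'(t)$ solve \eqref{flow}, and let $c>0$.
\begin{enumerate}
\item[(a)] If $H'(0)\leq cH(0)$, then $H'(t)\leq cH(t)$.
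\item[(b)] If $\cL(K)\leq(f+1)K$ and $H'(0)\leq cK$, then $H'(t)\leq ce^tK$.
\item[(c)] If $G$ is continuous and satisfies \eqref{def}, and $H(0)\geq G$, then $H(t)\geq G$.
\item[(d)] In the setting of Theorem \ref{main}, if $U(H(0))\leq0$, then $U(H(t))\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z_0\in\Omega$ and $t_0>0$. Let $s_1,\dots,s_r$ be a holomorphic frame that is orthonormal for $H(t_0)$ at $z_0$, with $\nabla s_i=0$ there. Such a frame can be adapted to any given flag in $E^*_{z_0}$. By \eqref{flow},
\begin{equation}\label{det}
(\partial_t-\Delta)\log\det\big(H(s_i,s_j)\big)_{i,j\leq k}=-kf\quad\text{at }(z_0,t_0).
\end{equation}

If (d) fails, then for some $\delta,T>0$ the function $U(H(z,t))-\delta t$ has a positive maximum on $\overline\Omega\times[0,T]$. It is attained at a point $(z_0,t_0)$ with $z_0\in\Omega$ and $t_0>0$. Take $(\theta,S)$ realizing $U$ at this point, and adapt the frame to $S$. By \eqref{xk}, the function
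\[
\sum\theta_k\Big(\Phi_k(s_1,\dots,s_k)-\log\det\big(H(s_i,s_j)\big)_{i,j\leq k}\Big)-\delta t
\]
has a local maximum at $(z_0,t_0)$ among the points with $t\leq t_0$. So $\partial_t-\Delta$ applied to it is nonnegative there. But this quantity is at most $-\delta$, by Lemma \ref{volume} and \eqref{det}. This is a contradiction.

The same argument with $k=1$, applied to $\max_v\log(G(v)/H(v))$, proves (c). Here the smooth function $\log H(s_1)$, up to a constant, touches $\log G(s_1)$ from above, so the viscosity inequality suffices. It also proves (a), since $(\partial_t-\Delta)\log H'(s_1)\leq-f$ by \eqref{logH}. For (b), repeat the proof of (a) with $e^tK$ in place of $H$. Then \eqref{det} holds with $\geq$, which is enough.
\end{proof}

We state the next proposition for a general function $U$, so that it also applies to Theorem \ref{convex}.

\begin{proposition}\label{average}
Assume that $\cL(K)\leq(f+1)K$. Let $U$ be a continuous function on the bundle of positive Hermitian forms on $E^*$. Assume that $U$ is convex on each fiber and that $U(cH)\leq U(H)-\log c$ for $c\geq1$. Assume also that the inequality $U(H)\leq0$ implies $H\geq G$ and is preserved by \eqref{flow} on every $\Omega$.

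Let $0\leq\varepsilon\leq1$ and $R>0$. Suppose that in every fiber, for each $H$ with $U(H)\leq0$, there is $H'$ such that
\[
U(H')\leq0,\qquad H'\leq e^\varepsilon H,\qquad H'\leq RK.
\]
Then $X$ carries a smooth metric $H$ with $\cL(H)\geq(f-\varepsilon)H$ and $G\leq H\leq2e^4RK$.
\end{proposition}

\begin{proof}
Fix $\Omega$ and an integer $J\geq1$, and put $\delta=1/J$. If $H$ is a continuous metric on $\overline\Omega$ with $U(H)\leq0$, then there is a smooth metric $H'$ on $\overline\Omega$ with
\begin{equation}\label{lower}
U(H')\leq0,\qquad H'\leq(1+\delta)e^\varepsilon H,\qquad H'\leq2RK.
\end{equation}
Indeed, at each point multiply the form given by the hypothesis by $1+\delta/2$. The three inequalities become strict, so they persist for a smooth local extension. They are convex conditions, so the local extensions can be glued by a partition of unity.

We define solutions $H_j(t)$ of \eqref{flow} inductively. Obtain $H_0(0)$ by applying \eqref{lower} to a large multiple of $K$. Obtain $H_{j+1}(0)$ by applying \eqref{lower} to $H_j(1)$. The hypotheses and Lemma \ref{max}(a),(b) give
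\begin{equation}\label{bounds}
G\leq H_j(t)\leq2e^tRK,\qquad H_{j+1}(1)\leq(1+\delta)e^\varepsilon H_j(2).
\end{equation}
Put
\[
\bar H=\frac1J\sum_{j=0}^{J-1}\int_1^2e^{\varepsilon t}H_j(t)\,dt .
\]
Then $G\leq\bar H\leq2e^4RK$. Since $\cL$ is concave and homogeneous,
\begin{align*}
\cL(\bar H)-(f-\varepsilon)\bar H
&\geq\frac1J\sum_j\int_1^2\partial_t\big(e^{\varepsilon t}H_j(t)\big)\,dt
=\frac{e^\varepsilon}J\sum_j\big(e^\varepsilon H_j(2)-H_j(1)\big)\\
&\geq\frac{e^\varepsilon}J\sum_j\big(H_{j+1}(1)-H_j(1)-\delta e^\varepsilon H_j(2)\big)
\geq-\frac{4e^4R}{J}\,K .
\end{align*}
In the last step the sum telescopes, and we use \eqref{bounds}.

Now let $J\to\infty$ while $\Omega$ exhausts $X$. By \eqref{bounds} and Lemma \ref{interior} in the appendix, all derivatives of $H_j(t)$ are bounded on compact sets for $1\leq t\leq2$, uniformly in $j$, $J$ and $\Omega$. So a subsequence of the metrics $\bar H$ converges in $C^\infty_{\rm loc}(X)$. The limit has the required properties.
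\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a smooth function $\rho>0$ with $\cL(K)\leq(f+\rho)K$. Replace $\alpha$ by $\rho\alpha$ and $f$ by $f/\rho$. This divides $\Delta$ and $\cL$ by $\rho$, so it changes neither the hypothesis nor the conclusion. We may therefore assume that $\cL(K)\leq(f+1)K$.

By Proposition \ref{minimal} and Lemma \ref{max}(d), the function $U$ in \eqref{U} satisfies the assumptions of Proposition \ref{average} with $\varepsilon=0$ and $R=e^{Nr^2}$. Since $K\leq e^MG$, the theorem follows with $C=2e^{4+M+Nr^2}$.
\end{proof}

\section{Convex metrics and the compact case}\label{sec convex}

\begin{proof}[Proof of Theorem \ref{convex}]
By the same conformal change, we may assume $\rho=1$. Put $U(H)=\max_v\log(G(v)/H(v))$. By Lemma \ref{max}(c), the flow preserves the inequality $U\leq0$. Given $H\geq G$ in one fiber, define the Hermitian form $H'=e^\varepsilon(H^{-1}+\varepsilon K^{-1})^{-1}$. Equivalently,
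\[
H'(v)=e^\varepsilon\min_{v=v'+v''}\big(H(v')+\varepsilon^{-1}K(v'')\big).
\]
Then $H'\leq e^\varepsilon H$ and $H'\leq(e/\varepsilon)K$. The triangle inequality for $G^{1/2}$ gives
\[
G(v)\leq(1+\varepsilon)\big(G(v')+\varepsilon^{-1}G(v'')\big),
\]
so $H'\geq G$. Proposition \ref{average} with $R=e/\varepsilon$ proves the theorem with $C_0=2e^5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
For a Hermitian metric, the quantity $\kappa$ in \eqref{kappa} equals $\cL(H)(v)/H(v)$, by \eqref{logH}. Applying this to a metric on $E^*$ and to its dual, we see that $\mathrm A_f$ implies $\mathrm B_f$ and $\mathrm C_f$, and that A implies B and C. Theorem \ref{main} shows that $\mathrm B_f$ implies $\mathrm A_f$. Taking for $f$ a small positive constant, it also shows that B implies A.

Now take a smooth metric on $O_{P(E)}(1)$ that is positive on the fibers and has $\kappa\leq-f$. Let $\Psi$ be its Finsler metric on $E$. The dual metric
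\[
G(\xi)=\max_{v\neq0}\frac{|\xi(v)|^2}{\Psi(v)}
\]
on $E^*$ is continuous and convex. Let $s$ be a nowhere vanishing holomorphic section of $E^*$, and let $v_0$ realize the maximum for $s(z_0)$. Extend $v_0$ to a holomorphic section $v$ of $E$ with $\Delta\log\Psi(v)=\kappa$ at $z_0$. The smooth function $\log|s(v)|^2-\log\Psi(v)$ touches $\log G(s)$ from below at $z_0$, and its Laplacian there is at least $f$. Hence $G$ satisfies \eqref{def}.

If $\Psi$ is strongly convex, then $G$ is smooth off the zero section, being a constant multiple of the Legendre transform of $\Psi$. So $\mathrm C_f$ implies $\mathrm B_f$. Under statement C, we may take for $f$ a positive constant. Then Theorem \ref{convex} with small $\varepsilon$ gives A.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec sharp}

Let $z$ be the coordinate on the unit disc covering $X$, and put $g=(1-|z|^2)^{-2}$. Then $\Delta=g^{-1}\partial_z\partial_{\bar z}$ and $\Delta\log g=2$. For $\beta>0$, let $E^*=E^*_\beta$ be the smooth bundle $\mathbb C\oplus TX$, in which a section $(a,b\,\partial_z)$ is declared holomorphic when
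\[
b_{\bar z}=0,\qquad a_{\bar z}=\beta gb .
\]
Equivalently, $b$ and $a_0=a-\beta\bar zb/(1-|z|^2)$ are holomorphic functions. Put $\|b\|^2=g|b|^2$ and $K=|a|^2+\|b\|^2$. These data are invariant under the automorphisms of the disc, so pointwise computations may be done at $z=0$.

\begin{lemma}\label{obstruction}
If $K\leq H\leq DK$ and $\cL(H)\geq-\varepsilon H$ on $E^*_\beta$, then $\varepsilon D\geq\beta^2$.
\end{lemma}

\begin{proof}
Write $H=e^\phi|a-\omega b|^2+e^\psi\|b\|^2$, where $\phi,\psi$ are smooth functions on $X$ and $\omega\,dz$ is a smooth $(1,0)$-form. Then $e^\phi\geq1$ and $e^\psi\leq D$. For $c\in\mathbb C$, consider the holomorphic section $s$ with $a_0=1$ and $b=cz$. At $z=0$,
\[
-\varepsilon\leq\Delta\log H(s)=\Delta\phi+2\Re\big(c(\beta-\omega_{\bar z})\big)+e^{\psi-\phi}|c|^2 .
\]
Minimizing over $c$ and using invariance, we get
\[
\Delta\phi+\varepsilon\geq D^{-1}|\beta-g^{-1}\omega_{\bar z}|^2\quad\text{on }X.
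\]
By Stokes' theorem, $\Delta\phi$ and $g^{-1}\omega_{\bar z}$ have mean value zero with respect to $\alpha$. Averaging and applying the Cauchy--Schwarz inequality gives $\varepsilon\geq\beta^2/D$.
\end{proof}

For the first part of the theorem, take $\beta=1$ and $G=(|a|+\|b\|)^2$, so that $K\leq G\leq2K$. For $|\zeta|=1$, the function
\[
a_0+\frac{\bar\zeta\,b}{1-z\bar\zeta}=a+\frac{\bar\zeta-\bar z}{1-z\bar\zeta}\;g^{1/2}b
\]
is holomorphic on the pull-back of $E^*$ to the disc. As $\zeta$ varies, the last fraction runs over the unit circle. So $G^{1/2}$ is the maximum of the moduli of these functions, and $\log G$ is plurisubharmonic. This gives \eqref{def} with $f=0$. If $G\leq H\leq DG$, then $K\leq H\leq2DK$, and Lemma \ref{obstruction} gives $2\varepsilon D\geq1$.

For the second part, let $0<\beta\leq1/2$, and put $\delta=2\beta^2$ and $m=L/\delta$. Define
\[
G=\big(|a|^2+\|b\|^2\big)^{1-\delta}\big(|a|^2+m\|b\|^2\big)^{\delta}.
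\]
This metric is smooth, and its curvature is positive on the fibers. With $x=\|b\|^2/|a|^2$ and $\tau=\log x$, we have
\[
\log G=\log|a|^2+\psi(\tau),\qquad \psi=(1-\delta)\log(1+x)+\delta\log(1+mx).
\]

We claim that \eqref{def} holds with $f=-4\beta^2/L$. By continuity of $\kappa$, it suffices to check this at $z=0$ for sections with $a(0)b(0)\neq0$. After dividing by $a_0$, we may assume that $a_0=1$ and $b=b_0+b_1z+\cdots$. At $z=0$,
\[
\Delta\log|a|^2=2\beta\Re b_1,\qquad \tau_z=\frac{b_1}{b_0}-\beta\bar b_0,\qquad\Delta\tau=2-2\beta\Re b_1,\qquad x=|b_0|^2 .
\]
Let primes denote derivatives in $\tau$, so that $0<\psi'<1$ and $\psi''>0$. Substituting $b_1=b_0\tau_z+\beta x$, we find
\[
\Delta\log G=2\psi'+2\beta(1-\psi')\big(\beta x+\Re(b_0\tau_z)\big)+\psi''|\tau_z|^2
\geq2\psi'-\beta^2(1-\psi')^2\frac{x}{\psi''}.
\]
Moreover,
\[
1-\psi'\leq\frac1{1+x},\qquad\frac{\psi''}x=\frac{1-\delta}{(1+x)^2}+\frac{L}{(1+mx)^2}.
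\]
If $mx\leq1$, then $\psi''/x\geq L/4$, and so $\Delta\log G\geq-4\beta^2/L$. If $mx\geq1$, then $2\psi'\geq\delta$, and so $\Delta\log G\geq\delta-\beta^2/(1-\delta)\geq0$. This proves the claim.

In the affine coordinate $w=g^{1/2}b/a$ on a fiber,
\[
\log\frac GK=\delta\log\frac{1+m|w|^2}{1+|w|^2}.
\]
On $\mathbb P^1$ this function lies between $0$ and $\delta\log m$. Its first derivatives are $O(\delta\sqrt m)=O(\sqrt{\delta L})$, and its second derivatives are $O(\delta m)=O(L)$, with absolute constants. Fix $L$ and let $\beta\to0$. The $C^2$ norm stays $O(L)$ and the $C^1$ norm tends to $0$, so by interpolation the $C^{1,\gamma}$ norm tends to $0$.

Choose $\beta$ so small that the $C^{1,\gamma}$ norm is at most $1$. Then $K\leq G\leq eK$. If $G\leq H\leq DG$ and $\cL(H)\geq fH$, Lemma \ref{obstruction} gives $(4\beta^2/L)\,eD\geq\beta^2$. Hence $D\geq L/(4e)\geq L/12$. \qed

\section{Appendix}

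The following estimate is of a standard type; compare \cite[Proposition 3.5]{ZZZ}. We include the proof because we need it to be independent of the initial metric.

\begin{lemma}\label{interior}
Let $H$ be a smooth solution of $\partial_tH=\cL(H)-fH$ on $B\times(0,3)$, where $B$ is a relatively compact coordinate ball. Suppose that $c^{-1}\leq H\leq c$ in a fixed holomorphic frame. Then on each compact subset of $B\times(0,3)$, every derivative of $H$ is bounded in terms of $c$, $r$, $\alpha$, $f$ and the subset.
\end{lemma}

\begin{proof}
Put $\Gamma_l=H^{-1}H_l$ and $\nabla_l=\partial_l+[\Gamma_l,\cdot\,]$. The equation reads $H^{-1}\partial_tH=\sum\alpha^{j\bar k}\partial_{\bar k}\Gamma_j-f$. We have $\partial_t\Gamma_l=\nabla_l(H^{-1}\partial_tH)$, and the Bianchi identity gives $\nabla_l\partial_{\bar k}\Gamma_j=\nabla_j\partial_{\bar k}\Gamma_l$. Hence
\[
\partial_t\Gamma_l=\sum\alpha^{j\bar k}\nabla_j\partial_{\bar k}\Gamma_l+\sum(\partial_l\alpha^{j\bar k})\,\partial_{\bar k}\Gamma_j-\partial_lf .
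\]
Let $Q=\sum_l|\Gamma_l|_H^2$ and $P=\sum_l(|\nabla\Gamma_l|^2+|\bar\partial\Gamma_l|^2)$, with the norms in $P$ induced by $H$ and $\alpha$. In the Bochner formula for $Q$, the curvature term cancels the time derivative of the metric on $\operatorname{End}E^*$. Therefore
\[
(\partial_t-\Delta)Q\leq-\tfrac12P+C(Q+1),\qquad|dQ|\leq C\sqrt{PQ},
\]
where $d$ is the differential in the space variables. For a cut-off function $\zeta$ with compact support in $B\times(0,3)$, it follows that $(\partial_t-\Delta)(\zeta^2Q)\leq C(Q+1)$. On the other hand, the equation gives
\[
(\partial_t-\Delta)\tr H\leq-C^{-1}Q+C.
\]
So for a large constant $A$, we have $(\partial_t-\Delta)(\zeta^2Q+A\tr H)\leq C'$. The maximum principle then bounds $\zeta^2Q$.

Thus $(\partial_t-\Delta)H$ is locally bounded. The interior parabolic $L^p$ and Schauder estimates give bounds for all derivatives.
\end{proof}

\end{document}
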